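\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Minimum degree thresholds for minors from minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seymour asked for which graphs $H$ minimum degree $|V(H)|-1$ forces an $H$ minor, and Liu and Yoo showed that many apex-outerplanar graphs have this property.
We determine the minor-closed classes in which all but finitely many graphs have it: they are exactly the classes that, for some $m$, contain neither $K_{4,m}$ nor the disjoint union of $m$ copies of $K_6$.
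In particular, the property holds for every sufficiently large graph with no $K_5$ minor, and for every sufficiently large graph obtained by adding an apex to a graph on a fixed surface.
More generally, for every class with strongly sublinear separators, we give an asymptotic formula for the minimum degree that forces a member of the class as a minor.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $|G|$ denotes the number of vertices of $G$.
For a graph $H$, let $f(H)$ be the least integer $d$ such that every nonempty graph with minimum degree at least $d$ has an $H$ minor.
The complete graph on $|H|-1$ vertices shows that $f(H)\ge |H|-1$. Seymour asked when equality holds.

\begin{question}[\cite{Sey}]\label{q:min}
Which graphs $H$ satisfy $f(H)=|H|-1$?
\end{question}

For such a graph $H$, every graph with no $H$ minor can be colored greedily with $|H|-1$ colors, even in the list and correspondence settings.
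For ordinary coloring and complete $H$, this conclusion is Hadwiger's conjecture, to which a counterexample was recently announced \cite{OAI}.

Let $H^+$ be obtained from $H$ by adding a \emph{universal} vertex, that is, a vertex adjacent to all others. The new vertex is the \emph{apex}.
Liu and Yoo studied the following case of Question \ref{q:min}.

\begin{question}[\cite{LY}]\label{q:apex}
Which graphs $H$ satisfy $f(H^+)=|H^+|-1$?
\end{question}

Their main theorem answers Question \ref{q:apex} positively for spanning subgraphs of ``contractibly orderable'' graphs. These are $2$-degenerate, and they include cacti and several families of maximal outerplanar graphs.
Liu and Yoo conjectured that the answer is positive for all outerplanar graphs.
In another direction, Norin and Turcotte \cite{NT} answered Question \ref{q:min} positively for all sufficiently large bipartite graphs of bounded maximum degree in any class with strongly sublinear separators. They also showed that none of these three restrictions can simply be dropped.

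\subsection{Minor-closed classes}

Our first result settles both questions for minor-closed classes, up to finitely many graphs in each class.
We write $mK_6$ for the disjoint union of $m$ copies of $K_6$.

\begin{theorem}\label{thm:classes}
Let $\F$ be a minor-closed class of graphs.
\begin{enumerate}
\item All but finitely many $H\in\F$ satisfy $f(H)=|H|-1$ if and only if, for some $m$, the class $\F$ contains neither $K_{4,m}$ nor $mK_6$.
\item All but finitely many $H\in\F$ satisfy $f(H^+)=|H^+|-1$ if and only if, for some $m$, the class $\F$ contains neither $K_{3,m}$ nor $mK_6$.
\end{enumerate}
\end{theorem}

The Euler genus of $K_{3,m}$ and of $mK_6$ tends to infinity with $m$, and both $K_{4,4}$ and $K_6$ have a $K_5$ minor. This gives the following.

\begin{corollary}\label{cor:surfaces}
For every surface, $f(H^+)=|H^+|-1$ for all sufficiently large graphs $H$ that embed in it.
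Moreover, $f(H)=|H|-1$ for all sufficiently large graphs $H$ with no $K_5$ minor.
\end{corollary}

Thus, for large graphs, the conjecture of Liu and Yoo holds far beyond the outerplanar case, although it fails for the two minimal non-outerplanar graphs $K_4$ and $K_{2,3}$.
By Theorem \ref{thm:classes}, $K_5$ cannot be replaced by $K_6$ in Corollary \ref{cor:surfaces}.

The theorem of Liu and Yoo has two features that ours lacks. It applies to graphs of every order, whereas we leave their conjecture open for finitely many graphs. It also represents the apex by a single vertex, which is impossible in the generality of Corollary \ref{cor:surfaces} (see Section \ref{sec:conclusion}).

\subsection{Graphs with small separators}

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$.
A class has \emph{strongly sublinear separators} if it is closed under subgraphs and there are $\lambda>0$ and $0<\tau\le 1/2$ such that each $n$-vertex member has a separation $(A,B)$ of order at most $\lambda n^{1-\tau}$ with $|A\setminus B|,|B\setminus A|\le 2n/3$.
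Every proper minor-closed class has this property \cite{AST}.

Let $\alpha_q(H)$ be the largest order of a $q$-colorable induced subgraph of $H$, and define
\[
w_q(H)=2|H|-\alpha_q(H),\qquad \phi(H)=\max_{1\le q\le\chi(H)}\Bigl(1-\frac1q\Bigr)w_q(H).
\]
We deduce Theorem \ref{thm:classes} from the following result about individual graphs.

\begin{theorem}\label{thm:main}
For every class $\F$ with strongly sublinear separators and every $\eps>0$, there is $C$ such that the following hold for all $H\in\F$ with $h=|H|\ge C$.
\begin{enumerate}
\item $\max\{h,\phi(H)\}-1\le f(H)\le\max\{h,\phi(H)\}+\eps h$.
\item If $\phi(H)\le(1-\eps)h$ and $H$ has exactly $s$ vertices of degree at least $h-C$, then
\[f(H)\le h-1+\max\{0,s-3\}.\]
\end{enumerate}
\end{theorem}

If $H$ is $5$-colorable, then $\phi(H)\le\frac{14}{15}h$.
So in the theorem of Norin and Turcotte, ``bipartite'' can be weakened to ``$5$-colorable,'' and ``bounded maximum degree'' to ``at most three vertices of degree at least $h-C$.''
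The numbers five and three are best possible, and the term $s-3$ is optimal up to $O(\sqrt s)$; see Section \ref{sec:obstructions}.

\subsection{Paper outline}

Section \ref{sec:fragments} describes the strategy and collects tools.
Section \ref{sec:large} finds $H$ in a well-connected part of the host graph with substantially more than $|H|$ vertices.
Section \ref{sec:clusters} treats host graphs with no such part.
Section \ref{sec:thresholds} gives the lower bounds and proves the two theorems, and Section \ref{sec:conclusion} discusses what remains open.

\section{Fragments}\label{sec:fragments}

We begin with the idea of the proof. In the host graph $G$, take a minimal set $B$ with few neighbors. It induces a subgraph of nearly the same minimum degree as $G$, and no small cut splits it.
If $B$ is substantially larger than $H$, we cut $H$ into bounded pieces, place these in complete multipartite subgraphs of $G[B]$, and reconnect them.
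Otherwise $G[B]$ is nearly complete, but it may have fewer than $|H|$ vertices. In that case we choose $B$ so that its boundary is fully linked to a second nearly complete subgraph. The second subgraph either hosts part of $H$ or turns the boundary into a clique.

The use of a minimal set, the division into cases by its size, and the use of a density increment theorem follow Norin and Turcotte \cite{NT}. Embedding bounded pieces and then reconnecting them is also the approach to average degree in \cite{HNW}; see also \cite{HKL}.

Until the end of Section \ref{sec:clusters}, we fix a class $\F$ with strongly sublinear separators, with constants $\lambda$ and $\tau$. The graph $H$ belongs to $\F$, $h=|H|$, and all constants may depend on $\F$.
For $B\subseteq V(G)$, let $N(B)=N_G(B)$ be the set of vertices outside $B$ with a neighbor in $B$.

A \emph{$k$-fragment} of $G$ is an inclusion-minimal nonempty set $B$ with $|N(B)|\le k$. Every nonempty graph has one, since $N(V(G))=\emptyset$.
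A set $W$ is \emph{$k$-inseparable} in $G$ if, whenever $|Y|\le k$, at most one component of $G-Y$ meets $W$.

\begin{lemma}\label{lem:fragment}
Every $k$-fragment $B$ is $k/2$-inseparable and satisfies $\delta(G[B])\ge\delta(G)-k$.
\end{lemma}

\begin{proof}
The degree bound is clear. Suppose $|Y|\le k/2$ and two components of $G-Y$ meet $B$. One of them, with vertex set $A$, contains at most $k/2$ vertices of $N(B)$. Then $N(A\cap B)\subseteq Y\cup(A\cap N(B))$, contrary to the minimality of $B$.
\end{proof}

\begin{lemma}\label{lem:piece}
If $\ell$ is sufficiently large and $\ell\le h/6$, then there is $P\subseteq V(H)$ with $\ell\le|P|\le6\ell$ and $|N_H(P)|=O(\ell^{1-\tau})$.
\end{lemma}

\begin{proof}
For $V\subseteq V(H)$, let $\partial V$ consist of the vertices of $V$ with a neighbor outside $V$.
Start with $V=V(H)$. While $|V|>6\ell$, take a separation $(V_1,V_2)$ of $H[V]$ as in the definition of strongly sublinear separators. Then $|V|/3\le|V_i|\le3|V|/4$ for $i=1,2$, and
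\[|\partial V_1|+|\partial V_2|\le|\partial V|+2\lambda|V|^{1-\tau}.\]
As $|V_1|+|V_2|\ge|V|$, we can replace $V$ by some $V_i$ so that $|\partial V|/|V|$ increases by at most $2\lambda|V|^{-\tau}$.
The sizes decrease geometrically, so we finish with $2\ell\le|V|\le6\ell$ and $|\partial V|/|V|=O(\ell^{-\tau})$. Take $P=V\setminus\partial V$.
\end{proof}

With $\ell$ fixed, Lemma \ref{lem:piece} shows that for some integer $D\ge2$ all members of $\F$ are $D$-degenerate. Put $Q=D+1$. Then $|E(H)|\le Dh$ and $\chi(H)\le Q$.
Repeatedly removing $P\cup N_H(P)$, with $\ell$ a large constant, gives the following.

\begin{corollary}\label{cor:bounded}
For every $\xi>0$ there is $b$, independent of $H$, such that deleting some set of at most $\xi h$ vertices from $H$ leaves components of order at most $b$.
\end{corollary}

We use the following known results. The \emph{density} of $G$ is $|E(G)|/|G|$.

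\begin{theorem}\label{thm:tools}
There is an absolute constant $C_1$ such that the following hold.
\begin{enumerate}
\item[(a)] \textup{(K\H{o}v\'ari, S\'os and Tur\'an \cite{KST})} For fixed $b$, an $n$-vertex graph with no $K_{b,b}$ subgraph has $o(n^2)$ edges.
\item[(b)] \textup{(Alon and Yuster \cite{AY})} For a fixed graph $F$ with $\chi(F)=q\ge2$, every $n$-vertex graph with minimum degree at least $(1-1/q)n$ contains disjoint copies of $F$ covering $n-o(n)$ vertices.
\item[(c)] \textup{(Reed and Wood \cite{RW})} For every graph $F$, every graph of density at least $C_1(|F|+|E(F)|)$ has an $F$ minor.
\item[(d)] \textup{(Norin, Postle and Song \cite{NPS})} A graph of density $d\ge C_1$ with no minor of density at least $d'$ has a subgraph of order at most $C_1d'^3/d^2$ and density at least $d^2/(C_1d')$.
\item[(e)] \textup{(Bollob\'as, Kostochka and Nakprasit \cite{BKN})} Let $d,\Delta_2\ge2$ and $n>\max\{40\Delta_1\ln\Delta_2,\,40d\Delta_2\}$. An $n$-vertex graph whose complement has maximum degree at most $\Delta_2$ contains every $d$-degenerate graph with at most $n$ vertices and maximum degree at most $\Delta_1$.
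\end{enumerate}
\end{theorem}

\section{Large fragments}\label{sec:large}

Let $\psi=\max\{\phi(H),(1-1/Q)h\}$. Then $h/2\le\psi\le2h$, and $(1-1/q)w_q(H)\le\psi$ for all $q\le Q$. This section proves the following.

\begin{proposition}\label{prop:large}
Let $\eta,\gamma\in(0,1)$ and let $h$ be sufficiently large. If $G$ has a $\gamma h$-inseparable set $B$ with $|B|\ge(1+\eta)h$ and $\delta(G[B])\ge\psi+\eta h$, then $G$ has an $H$ minor.
\end{proposition}

\subsection{Tiles}

Let $K_q[b]$ be the complete $q$-partite graph with parts of size $b$.
A \emph{tile} is a subgraph isomorphic to some $K_q[b]$ with $2\le q\le Q$. Its \emph{value} is $qb/w_q(H)$, which measures the fraction of $H$ that it can host. By the definition of $\psi$,
\begin{equation}\label{eq:value}
qb/w_q(H)\ge(q-1)b/\psi .
\end{equation}

\begin{lemma}\label{lem:tiles}
For every $\eta\in(0,1)$ there is $\theta\in(0,1)$ such that the following holds for every $p\ge1$ and all sufficiently large $h$.
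Let $J$ have no $H$ minor, with $|J|\ge(1+\eta)h$ and $\delta(J)\ge\psi+\eta h$.
Then there is $W\subseteq V(J)$ with $|W|\le h/\theta$ and $\delta(J[W])\ge\theta h$ such that $J[W]$ contains a family of at most $h/p$ disjoint tiles of total value at least $1+\eta/4$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:tools}(c) and (d), there is $c\in(0,1/2)$, depending only on $\eta$ and $D$, such that every subgraph of $J$ with average degree at least $\eta h/8$ contains a subgraph of order at most $h/c$ and minimum degree at least $ch$. Call a subgraph of the latter kind a \emph{core}.
Let $m=\lceil8/c\rceil$, $\theta=1/(m/c+8)$ and $b=\lceil2p/\theta\rceil$.

Suppose $J$ has $m$ disjoint cores, and let $W$ be the union of their vertex sets. By Theorem \ref{thm:tools}(a), a maximal family of disjoint copies of $K_{b,b}$ in a core covers at least $ch/2$ vertices. We obtain at most $|W|/b\le h/p$ tiles, of total value at least $m(ch/2)/(2h)\ge2$.

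Otherwise, let $U$ be the vertex set of a maximal family of disjoint cores. Then $|U|\le mh/c$, and $J-U$ is empty or has average degree less than $\eta h/8$.
Suppose $|J-U|\ge8h$. Then there is a set $Y$ of $4h$ vertices outside $U$, each with at least $\psi+3\eta h/4$ neighbors in $U$.
Take a maximal family of disjoint copies of $K_{b,b}$ with one part in $U$ and the other in $Y$. It covers at least $\psi+\eta h/2$ vertices on each side. Indeed, otherwise at least $h$ uncovered vertices of $Y$ each have at least $\eta h/4$ uncovered neighbors in $U$, and Theorem \ref{thm:tools}(a) gives another copy.
By \eqref{eq:value} the total value is at least $1+\eta/4$, so we can take $W=U\cup Y$.

In the remaining case $n=|J|\le h/\theta$, and we take $W=V(J)$.
If $\delta(J)\ge(1-1/Q)n$, apply Theorem \ref{thm:tools}(b) with $F=K_Q[b]$. As $w_Q(H)=h$, the total value is $n/h-o(1)\ge1+\eta/4$.

Otherwise put $a=n-\delta(J)$, $q=\lfloor n/a\rfloor$, $x=n-qa$ and $y=a-x$. Then $1\le q<Q$ and $\delta(J)=qx+(q-1)y$.
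Add an independent set of $y$ new vertices, each adjacent to all of $J$. The resulting graph has $(q+1)a$ vertices and minimum degree at least $qa$, so disjoint copies of $K_{q+1}[b]$ cover all but $o(h)$ of its vertices.
If a copy has $i$ new vertices, they lie in one part. Its old vertices can therefore be partitioned into a $K_{q+1}[b-i]$ and a $K_q[i]$.
Over all copies, the numbers $i$ sum to $y-o(h)$, and the numbers $b-i$ sum to at least $x-o(h)$.
Discard the empty graphs, and discard the graphs $K_q[i]$ if $q=1$. At most $2a/b\le h/p$ tiles remain. By \eqref{eq:value}, their total value is at least
\[\frac{qx+(q-1)y-o(h)}{\psi}=\frac{\delta(J)-o(h)}{\psi}\ge1+\frac\eta4.\qedhere\]
\end{proof}

\subsection{Reconnecting the pieces}

The next lemma restores a small set of deleted vertices of $H$. These vertices may meet most edges of $H$, so we cannot afford a path for each edge. We use dominating sets of logarithmic size.

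\begin{lemma}\label{lem:join}
For all $\theta,\gamma,\zeta\in(0,1)$ there is $\xi>0$ such that the following holds for all sufficiently large $h$.
Let $W$ be a nonempty $\gamma h$-inseparable set in $G$ with $|W|\le h/\theta$ and $\delta(G[W])\ge\theta h$.
Then there is $Z\subseteq W$ with $|Z|\le\zeta h$ such that, if $H-X$ is a minor of $G[W\setminus Z]$ for some $X\subseteq V(H)$ with $|X|\le\xi h$, then $H$ is a minor of $G$.
\end{lemma}

\begin{proof}
Let $M=\lceil2/\theta^2\rceil$ and $\beta=\min\{\theta,\zeta\}/(4M)$.
Starting from $G[W]$, as long as some component can be disconnected by deleting at most $\beta h$ vertices, delete such a set.
During the first $M$ steps the minimum degree stays at least $3\theta h/4$, so there are fewer than $M$ components. Hence the process stops in fewer than $M$ steps.
Let $Z_0$ be the set of deleted vertices and let $W_1,\dots,W_m$ be the vertex sets of the final components. Then $|Z_0|\le\zeta h/4$ and $m<M$.

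Deleting at most $\beta h$ vertices from $G[W_i]$ leaves a connected graph with minimum degree at least $\theta h/2$, and hence with diameter at most $6/\theta^2\le3M$.
So any two non-adjacent vertices of $W_i$ are joined in $G[W_i]$ by at least $\beta h/(3M)$ internally disjoint paths of length at most $3M$.
Put each vertex of $W\setminus Z_0$ into a set $R$ independently with probability $\zeta\theta/8$.
By Chernoff's bound, there are a constant $\beta'=\beta'(\theta,\zeta)>0$ and an outcome with $|R|\le\zeta h/4$ such that
\begin{enumerate}
\item[(i)] every vertex of $W\setminus Z_0$ has at least $2\beta'h$ neighbors in $R$, and
\item[(ii)] any two non-adjacent vertices in the same $W_i$ are joined by at least $2\beta'h$ internally disjoint paths of length at most $3M$ with interiors in $R$.
\end{enumerate}

Let $\xi$ be sufficiently small in terms of all these constants.
Choose $T_i\subseteq W_i$ of size $\lfloor\xi h\rfloor$ for each $i$, and let $T=\bigcup_iT_i$. Then $|T|\le\min\{\gamma h,|W_1|\}$.
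A set of fewer than $|T|$ vertices misses a vertex of $T$ and a vertex of $W_1$, and it does not separate them. By Menger's theorem, there are $|T|$ disjoint paths from $T$ to $W_1$.

Obtain $G^*$ from $G$ by making each $W_i$ a clique, and choose such paths in $G^*$ with minimum total length. Each is an induced path of $G^*$, so it has at most two vertices in each $W_i$.
Let $Z_1$ be the set of vertices of $W\setminus Z_0$ on these paths, and let $Z=Z_0\cup R\cup Z_1$. Since $|Z_1|\le2M^2\xi h$, we have $|Z|\le\zeta h$.

Now fix branch sets of an $H-X$ minor in $G[W\setminus Z]$.
To each $v\in X$ assign its own path from each $T_i$, and let $C_v$ be the union of the vertex sets of these $m$ paths. Then $C_v$ is connected in $G^*$ and meets every $W_i$.
For each $u\in V(H)$ choose a representative in $W\setminus Z_0$, lying in $C_u$ if $u\in X$ and in the branch set of $u$ otherwise.

Regard the vertices of $Z_1$ as used, and treat the vertices $v\in X$ in turn. Assume for now that at most $\beta'h$ vertices of $R$ are ever used.
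By (i) and $|R|\le h$, for any set of representatives, some unused vertex of $R$ is adjacent in $G$ to at least a $\beta'$-fraction of them.
So we can greedily choose a set $R_v$ of at most $1+\ln(1+\deg_H v)/\beta'$ unused vertices of $R$ that contains a $G$-neighbor of the representative of each $u\in N_H(v)$.
The graph $G^*[C_v\cup R_v]$ is connected, and a spanning tree of it has at most $2M^2+|R_v|$ edges outside $G$. Using (ii), replace each such edge by a path through unused vertices of $R$. The vertex set of the resulting tree is the branch set of $v$.

Apart from $Z_1$, the number of used vertices is at most a constant depending on $\theta$ and $\zeta$ times
\[\sum_{v\in X}\sqrt{2+\deg_Hv}\le\sqrt{|X|\,(2+2D)h}\le h\sqrt{(2+2D)\xi}.\]
For small $\xi$ this justifies our assumption, and we have constructed an $H$ minor.
\end{proof}

\subsection{Proof of Proposition \ref{prop:large}}

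\begin{proof}
Suppose $G$ has no $H$ minor. Take $\theta$ from Lemma \ref{lem:tiles}, put $\zeta=\eta/(4Q)$, and take $\xi$ from Lemma \ref{lem:join}.
By Corollary \ref{cor:bounded}, there is $X_0$ with $|X_0|\le\xi h/2$ such that each component of $H-X_0$ is isomorphic to a member of a list $F_1,\dots,F_t$ of pairwise non-isomorphic graphs that does not depend on $H$. Let $n_i$ be the number of components isomorphic to $F_i$, and let $p=2Q\sum_i|F_i|/\xi$.

Apply Lemma \ref{lem:tiles} to $G[B]$ to obtain $W$ and a family of tiles, and then Lemma \ref{lem:join} to obtain $Z$.
While a tile contains a vertex of $Z$, remove from the tile that vertex and one vertex of each other part. Each step loses value at most $Q/h$. So $G[W\setminus Z]$ has a family of at most $h/p$ disjoint tiles of total value at least $1$.

For $q\ge2$, every graph $F$ is a minor of a complete $q$-partite graph on $w_q(F)$ vertices, where empty parts are allowed. To see this, properly color $\alpha_q(F)$ vertices with $q$ colors, and represent each other vertex by an edge between the first two parts.
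Permuting the parts cyclically, we see that $q$ disjoint copies of $F$ form a minor of $K_q[w_q(F)]$.

Consider a tile $K_q[b]$ of value $\nu$. The function $w_q$ is additive over components and does not increase when a vertex is deleted. Hence
\[\sum_i\Bigl\lfloor\frac{\nu n_i}{q}\Bigr\rfloor w_q(F_i)\le\frac\nu q\,w_q(H)=b.\]
So the tile hosts, disjointly and for all $i$ at once, $q\lfloor\nu n_i/q\rfloor\ge\nu n_i-Q$ minors isomorphic to $F_i$.
Together the tiles host at least $n_i-Qh/p$ copies of each $F_i$. The remaining components have at most $\xi h/2$ vertices in total. Adding these to $X_0$ gives a set $X$ as in Lemma \ref{lem:join}, so $G$ has an $H$ minor, a contradiction.
\end{proof}

\section{Clusters}\label{sec:clusters}

Let $\eta_0=1/(300D)$. A \emph{cluster} in $G$ is a nonempty set $L$ with $|L|\le(1+\eta_0)h$ and $\delta(G[L])\ge(1-\eta_0)h$.
Each vertex of $L$ is adjacent to all but at most $2\eta_0h$ vertices of $L$, and any two vertices of $L$ have at least $(1-3\eta_0)h$ common neighbors in $L$.

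\begin{proposition}\label{prop:clusters}
There is $C_0$ such that the following holds for all sufficiently large $h$.
Suppose $H$ has exactly $s$ vertices of degree at least $h-C_0$. Let $j=\max\{0,s-3\}$ and $0\le k\le\eta_0h/3$.
If $G$ is nonempty, $\delta(G)\ge h-1+j$, and all $k$-fragments and $2k$-fragments of $G$ are clusters, then $G$ has an $H$ minor.
\end{proposition}

\subsection{Choosing a cluster}

\begin{lemma}\label{lem:leaf}
Let $0\le k\le\eta_0h/3$, and let $G$ be a nonempty graph whose $k$-fragments and $2k$-fragments are all clusters.
Then there are disjoint sets $W\ne\emptyset$ and $S$ with $N(W)\subseteq S$, $|S|\le k$ and $|W|\le(1+\eta_0)h+k$, and with the following property.
If $S\neq\emptyset$, then there are a cluster $L$ disjoint from $W$ and $|S|$ disjoint paths from $L\setminus S$ to $W$.
\end{lemma}

\begin{proof}
Call a separation $(A,B)$ of order $r\le k$ \emph{good} if $B$ contains a cluster $L'$ and, when $r>0$, the set $A$ contains a cluster $L$ joined to $L'$ by $r$ disjoint paths.
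The separation $(\emptyset,V(G))$ is good. Choose a good separation $(A,B)$ with $|B|$ minimum, with $r,L,L'$ as above. Put $S=A\cap B$ and $W=B\setminus A$.
As $|L'|>k$, the set $W$ is nonempty, so it contains a $k$-fragment $L_1$.

Suppose $W'=W\setminus(L_1\cup N(L_1))$ is nonempty. Since $N(W')\subseteq S\cup N(L_1)$, the set $W'$ contains a $2k$-fragment $L_2$.
Let $(A',B')$ be a separation of minimum order $r'$ with $L_1\subseteq A'$ and $L_2\subseteq B'$. Then $r'\le|N(L_1)|\le k$, and there are $r'$ disjoint paths between the clusters $L_1$ and $L_2$.
Every cluster lies in $A'$ or in $B'$, because any two of its vertices have more than $k$ common neighbors.
If $r>0$, we may thus assume $L\subseteq A'$, after exchanging $(L_1,A')$ with $(L_2,B')$ for the rest of this paragraph if necessary.
The separation $(A\cap A',B\cup B')$ has order at least $r$, since for $r>0$ its two sides contain $L$ and $L'$ respectively.
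Its order and that of $(A\cup A',B\cap B')$ sum to $r+r'$. So the latter has order at most $r'$, and $L_1,L_2$ show that it is good.
But $L_1\subseteq B$ and $L_1\not\subseteq B'$, contrary to the minimality of $|B|$.

Hence $W\subseteq L_1\cup N(L_1)$, which gives the bound on $|W|$.
Finally, let $Y$ be a set of fewer than $r$ vertices. Some path from $L$ to $L'$ avoids $Y$. The sets $L\setminus Y$ and $L'\setminus Y$ induce connected graphs, and they meet $L\setminus S$ and $W$ respectively. So $Y$ does not separate $L\setminus S$ from $W$, and Menger's theorem gives the paths.
\end{proof}

\subsection{Spanning subgraphs of nearly complete graphs}

The proof of the next lemma uses the switching argument of Sauer and Spencer \cite{SS}.

\begin{lemma}\label{lem:switch}
For every $M\ge1$ there is $C_0$ such that the following holds when $h\ge2C_0$.
Let $J$ be a graph with $n\ge h$ vertices, and let $S\subseteq V(J)$ with $|S|\le M$. Suppose that
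\begin{itemize}
\item each vertex outside $S$ has at most $M$ non-neighbors,
\item at least $C_0$ vertices outside $S$ are adjacent to all of $S$, and
\item $J$ has at least as many universal vertices as $H$ has vertices of degree at least $h-C_0$.
\end{itemize}
Then $H$ is a subgraph of $J$.
\end{lemma}

\begin{proof}
Let $C_0$ be large in terms of $D$ and $M$. Removing vertices from $S$ if necessary, assume that no vertex of $S$ is universal. Let $\Gamma$ be the complement of $J-S$.
Let $U$ be the set of vertices of $H$ with degree at least $h-C_0$, so $|U|\le4D$. Add isolated vertices to $H$ until it has $n$ vertices. Every vertex outside $U$ has at least $C_0$ non-neighbors in $H$.

Call a vertex of $H$ \emph{big} if its degree is at least $n/(8M)$. There are at most $16DM$ big vertices.
At least $n/2$ vertices have degree at most $4D$. None of them is big or in $U$, and we choose an independent set $I$ of $|S|$ of them.
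Let $P$ consist of the vertices outside $U$ that are big or belong to $N_H(I)$. Then $|P|\le20DM$.

We construct a bijection $\pi\colon V(H)\to V(J)$.
Map $U$ to universal vertices and $I$ onto $S$. Map $P$ to further vertices that are adjacent to all of $S$ and are pairwise at distance at least $4$ in $\Gamma$.
For each $u\in P$ in turn, map onto $N_\Gamma(\pi(u))$ an independent set of non-neighbors of $u$ that have not yet been placed.
All these choices are possible because $\chi(H)\le Q$ and the number of vertices involved is bounded in terms of $D$ and $M$. Call the placed vertices \emph{fixed}.

A \emph{conflict} is an edge of $H$ mapped to a non-edge of $J$.
No conflict joins two fixed vertices. Indeed, all neighbors of $I$ are mapped to vertices adjacent to all of $S$. Moreover, an edge of $\Gamma$ between images of fixed vertices lies within one set $\{\pi(u)\}\cup N_\Gamma(\pi(u))$ with $u\in P$, and this set is the image of an independent set.

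Extend $\pi$ to a bijection with as few conflicts as possible. Suppose there is a conflict, and let $u$ be an end of it that is not fixed.
Then $u$ is not big and has no neighbor in $I$. Also, $\pi(u)$ has at most $M$ non-neighbors, and none is the image of a big vertex.
Choose a vertex $x\ne u$, not fixed, such that
\begin{itemize}
\item $x\notin N_H(u)$,
\item no neighbor of $x$ is mapped to a non-neighbor of $\pi(u)$, and
\item no neighbor of $u$ is mapped to a non-neighbor of $\pi(x)$.
\end{itemize}
Each condition excludes at most $n/8$ vertices, so $x$ exists.
After exchanging $\pi(u)$ and $\pi(x)$, no conflict involves $u$ or $x$. This contradicts the choice of $\pi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:clusters}}

\begin{proof}
Take $W,S,L$ from Lemma \ref{lem:leaf} and let $r=|S|$. Call the $r$ paths \emph{links}, and shorten them so that their interiors avoid $(L\setminus S)\cup W$. Each link has exactly one vertex in $S$, namely the one next to its end in $W$.

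Let $\sigma=|W|-h+2r$. The degree condition gives $|W|+r\ge h$, so
\[r\le\sigma\le\eta_0h+3k\le2\eta_0h.\]
Each vertex of $W$ has at most $|W|+r-h\le\sigma$ non-neighbors in $W\cup S$.

\begin{claim}\label{cl:large}
There is an integer $M$, depending only on $\F$, such that $G$ has an $H$ minor if $\sigma\ge M$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:large}]
Let $\sigma$ be large. If $r\le\sigma/4$, let $P=\emptyset$.
Otherwise, use Lemma \ref{lem:piece} to choose $P\subseteq V(H)$ with $2\sigma\le|P|\le12\sigma$ and $|N_H(P)|=O(\sigma^{1-\tau})$.
In both cases
\[|N_H(P)|\le r\qquad\text{and}\qquad|W|=h+\sigma-2r\ge h-|P|+\sigma/2.\]
Let $X$ consist of $N_H(P)$ and all vertices outside $P$ of degree at least $h/\sqrt\sigma$. Then $|X|\le|N_H(P)|+2D\sqrt\sigma=O(\sigma^{1-\tau})$.

Give each $v\in N_H(P)$ its own link, with ends $a_v\in L\setminus S$ and $b_v\in W$. Give each other $v\in X$ its own further vertex $b_v\in W$.
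For each $v\in X$ in turn, choose at most $1+\log_2\sigma$ unused neighbors of $b_v$ in $W$ so that every non-neighbor of $b_v$ in $W$ is adjacent to one of them.
This can be done greedily: every vertex of $W$ is adjacent to at least half of the available vertices, so each choice can halve the set still to be dominated.
We obtain disjoint stars, each dominating $W$, with at most $|X|(2+\log_2\sigma)\le\sigma/2$ vertices in total.

At least $h-|P|\ge h/2$ vertices of $W$ remain. Both $40(h/\sqrt\sigma)\ln\sigma$ and $40D\sigma$ are less than $h/2$. So by Theorem \ref{thm:tools}(e), the remaining vertices contain a copy of $H-(P\cup X)$.

If $P\neq\emptyset$, embed $H[P]$ in $G[L\setminus S]$ greedily, avoiding the vertices $a_v$, in an order in which every vertex has at most $D$ earlier neighbors. At each step at most $2D\eta_0h+2r+|P|<|L|$ vertices are unavailable.
For each $v\in N_H(P)$, the same halving argument gives at most $1+\log_2|P|$ unused neighbors of $a_v$ in $L\setminus S$ that dominate the copy of $H[P]$.

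Let the branch set of $v\in X$ be its star in $W$, together with its link and the chosen neighbors of $a_v$ if $v\in N_H(P)$. These sets are disjoint, connected and pairwise adjacent. With the copies of $H-(P\cup X)$ and $H[P]$, they form an $H$ minor.
\end{proof}

We may now assume $\sigma<M$, so $r<M$. Let $C_0$ be given by Lemma \ref{lem:switch} for this $M$. Note that $j\le s\le4D$.
For each two links, choose a private common neighbor in $L\setminus S$ of their ends in $L\setminus S$, lying on no link.
Contracting these vertices and the links, without their ends in $W$, onto $S$ gives as a minor the graph $G[W\cup S]$ with $S$ made into a clique. We work in this minor.

Let $\Gamma$ be the complement of $G[W]$, so $\Gamma$ has maximum degree less than $M$.
The \emph{type} of $v\in W$ is $(N(v)\cap S,\deg_\Gamma v)$. There are boundedly many types. If type $(T,c)$ occurs, the degree condition gives
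\begin{equation}\label{eq:type}
|W|+|T|\ge h+j+c.
\end{equation}

\begin{claim}\label{cl:three}
By changing only $S$ and boundedly many vertices of $W$, we can obtain a minor with at least $h+j$ vertices, three of them universal, in which $S$ is replaced by a set $S'$ with $|S'|\le|S|$ and $\Omega(h)$ vertices of $W$ are adjacent to all of $S'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:three}]
Suppose first that at least half of the vertices of $W$ lie in two-vertex components of $\Gamma$.
Then there are $\Omega(h)$ such components $\{a_i,b_i\}$ in which all $a_i$ have one type $(T,1)$ and all $b_i$ have one type $(T',1)$, with $|T|\le|T'|$.
As $S$ is a clique, we can contract a matching from $T\setminus T'$ into $T'\setminus T$. Let $S'$ consist of the resulting vertices and $T\cap T'$, and delete the rest of $S$.
Then $|S'|=|T|$, and all $a_i$ and $b_i$ are adjacent to all of $S'$.
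Contract $a_1a_2$. The new vertex, $b_1$ and $b_2$ are universal, and at least $h+j$ vertices remain by \eqref{eq:type}.

Otherwise $\Omega(h)$ vertices have degree different from $1$ in $\Gamma$, since a vertex of degree $1$ outside the two-vertex components has a neighbor of larger degree.
So $\Omega(h)$ vertices share a type $(T,c)$ with $c\ne1$. Let $S'=T$ and delete $S\setminus T$.
If $c=0$, these vertices are now universal.
If $c\ge2$, choose three of them, $a_1,a_2,a_3$, pairwise at distance at least $5$ in $\Gamma$, and let $b_1,\dots,b_c$ be the neighbors of $a_1$ in $\Gamma$.
Contract $b_1a_2$ and $b_2a_3$, and delete $b_3,\dots,b_c$. Then $a_1$ and the two new vertices are universal.
In either case at least $h+j$ vertices remain by \eqref{eq:type}.
\end{proof}

Among the unchanged vertices of $W$ that are adjacent to all of $S'$, and avoiding the three universal vertices, choose $j$ disjoint pairs, each at distance at least $3$ in $\Gamma$. Contracting such a pair creates another universal vertex.
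We obtain a minor $J$ of $G$ with at least $h$ vertices, at least $3+j\ge s$ of them universal. Lemma \ref{lem:switch}, applied to $J$ and $S'$, shows that $J$ contains $H$.
\end{proof}

\section{Minimum degree thresholds}\label{sec:thresholds}

\subsection{Obstructions}\label{sec:obstructions}

All our lower bounds come from complete multipartite graphs. Such graphs are standard examples for related problems; compare \cite{KP,NT}.

\begin{lemma}\label{lem:lower}
Let $H$ be any graph with $h\ge2$ vertices.
\begin{enumerate}
\item[(a)] For every $q\ge1$, we have $f(H)>\lfloor(1-1/q)(w_q(H)-1)\rfloor$.
\item[(b)] Let $j\ge0$ and $c\ge1$ be integers such that $c+1$ divides $h+j+c$. If $H$ has more than $(j+c)(1+2/c)$ universal vertices, then $f(H)\ge h+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In an $H$ minor of a $q$-colorable graph, at most $\alpha_q(H)$ branch sets are singletons. So the host has at least $w_q(H)$ vertices. The complete $q$-partite graph on $w_q(H)-1$ vertices with parts as equal as possible proves (a).

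For (b), take the complete multipartite graph on $h+j+c$ vertices with parts of size $c+1$. Its minimum degree is $h+j-1$.
In an $H$ minor of it, at most $j+c$ branch sets are not singletons, so at most $2(j+c)$ vertices do not form singleton branch sets.
If a universal vertex of $H$ has a singleton branch set, then no other vertex of that part forms one. So $H$ has at most $(j+c)+2(j+c)/c$ universal vertices.
\end{proof}

We have $w_3(mK_6)=9m$ and $w_3((mK_6)^+)=9m+2$. Hence (a) gives
\begin{equation}\label{eq:six}
f(H)\ge|H|\quad\text{if $H=mK_6$ or $H=(mK_6)^+$, for any $m\ge1$.}
\end{equation}
Taking $j=0$ and $c=1$ in (b) gives
\begin{equation}\label{eq:four}
f(H)\ge|H|\quad\text{if $|H|$ is odd and $H$ has four universal vertices.}
\end{equation}
For large $s$, take $c=\lceil\sqrt s\rceil$ and $j=\lfloor s-3\sqrt s-3\rfloor$ in (b). This shows that infinitely many joins $H$ of $K_s$ with an independent set have $f(H)\ge|H|+s-O(\sqrt s)$.

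\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The lower bound in the first statement follows from Lemma \ref{lem:lower}(a) and $f(H)\ge h-1$.
For the upper bounds, we may assume $\eps\le\eta_0$, so also $\eps\le1/Q$.
Let $C\ge C_0$ be sufficiently large and let $k=\lfloor\eps h/8\rfloor$.
By Lemma \ref{lem:fragment}, all $k$-fragments and $2k$-fragments are $\eps h/20$-inseparable. We use Proposition \ref{prop:large} with $\eta=\eps/2$ and $\gamma=\eps/20$.

Suppose $\delta(G)\ge\max\{h,\phi(H)\}+\eps h-1$, and let $B$ be a $k$-fragment. Then
\[|B|>\delta(G[B])\ge\max\{h,\phi(H)\}+\eta h.\]
As $\psi\le\max\{h,\phi(H)\}$, Proposition \ref{prop:large} gives an $H$ minor. This proves the first statement.

For the second, suppose $\delta(G)\ge h-1+\max\{0,s-3\}$. Now $\psi\le(1-\eps)h$, so every $k$-fragment or $2k$-fragment $B$ satisfies
\[\delta(G[B])\ge h-1-2k\ge(1-\eta)h\ge\psi+\eta h.\]
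If one of them has at least $(1+\eta)h$ vertices, Proposition \ref{prop:large} applies. Otherwise all of them are clusters. Since $C\ge C_0$, at most $s$ vertices of $H$ have degree at least $h-C_0$, so Proposition \ref{prop:clusters} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:classes}}

\begin{proof}
We first show that the conditions are necessary. Let $t=4$ for the first statement and $t=3$ for the second.
If the condition fails, then $\F$ contains $mK_6$ for all $m$, or $K_{t,m}$ for all $m$.
In the former case, \eqref{eq:six} gives infinitely many exceptions.
In the latter case, $\F$ contains the join of $K_t$ with every independent set, and \eqref{eq:four} gives infinitely many exceptions.

Now suppose $\F$ contains neither $K_{4,m}$ nor $mK_6$. By \cite{AST}, it has strongly sublinear separators. Let $Q$ be as in Section \ref{sec:fragments}, let $\eps=1/(100Q)$, and let $H\in\F$ have sufficiently large order $h$.
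By Corollary \ref{cor:bounded}, deleting at most $\eps h/2$ vertices leaves components of bounded order. Fewer than $m$ of these have a $K_6$ minor.
The others are $5$-colorable, since every graph with no $K_6$ minor is $5$-colorable \cite{RST}. Thus $\alpha_5(H)\ge(1-\eps)h$.

Keeping the $q$ largest color classes gives $w_q(H)\le(2-q/5+\eps)h$ for $q\le5$, and $w_q(H)\le(1+\eps)h$ for $q\ge5$.
The values of $(1-1/q)(2-q/5)$ for $q=2,3,4$ are $4/5$, $14/15$ and $9/10$. Therefore
\[\phi(H)\le\bigl(\max\{14/15,\,1-1/Q\}+\eps\bigr)h\le(1-\eps)h.\]
Let $C$ be given by Theorem \ref{thm:main}. Four vertices of degree at least $h-C$ would have at least $h-4C\ge m$ common neighbors, which is impossible. Hence $f(H)=h-1$.

Finally, suppose $\F$ contains neither $K_{3,m}$ nor $mK_6$. The graphs that belong to $\F$ after deleting at most one vertex form a minor-closed class. This class contains neither $K_{4,m+1}$ nor $(m+1)K_6$, and it contains $H^+$ for all $H\in\F$. So the second statement follows from the first.
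\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Some lower bound on $|H|$ is needed in Theorem \ref{thm:classes}, because planar graphs of minimum degree five have no $K_{3,3}$ or $K_5$ minor.
Our bound is very large, and the method does not decide the remaining finitely many cases of the conjecture of Liu and Yoo.

The apex in Corollary \ref{cor:surfaces} cannot always have a singleton branch set, even for large planar graphs.
Let $H=mK_4$ and $G=K_{2m,2m,2m}$, so that $\delta(G)=|H|$, and suppose a single vertex $z$ represents the apex of an $H^+$ minor.
Each of the other $4m$ branch sets contains exactly one neighbor of $z$. As $G[N(z)]$ is bipartite, at most $2m$ of them are singletons. Each of the others needs a non-neighbor of $z$, and there are only $2m-1$ of these.
This example suggests the following version of Theorem \ref{thm:classes}.

\begin{question}
Let $\F$ be a minor-closed class that, for some $m$, contains neither $K_{3,m}$ nor $mK_4$. Is it true for all sufficiently large $H\in\F$ that minimum degree $|H|$ forces an $H^+$ minor in which the apex has a singleton branch set?
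\end{question}

\begin{thebibliography}{99}

\bibitem{AST} N. Alon, P. Seymour and R. Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3 (1990).

\bibitem{AY} N. Alon and R. Yuster. Almost $H$-factors in dense graphs. \emph{Graphs Combin.} 8 (1992).

\bibitem{BKN} B. Bollob\'as, A. Kostochka and K. Nakprasit. Packing $d$-degenerate graphs. \emph{J. Combin. Theory Ser. B} 98 (2008).

\bibitem{HKL} J. Haslegrave, J. Kim and H. Liu. Extremal density for sparse minors and subdivisions. \emph{Int. Math. Res. Not.} (2022). arXiv:2012.02159.

\bibitem{HNW} K. Hendrey, S. Norin and D. R. Wood. Extremal functions for sparse minors. \emph{Adv. Comb.} (2022).

\bibitem{KP} A. Kostochka and N. Prince. On $K_{s,t}$-minors in graphs with given average degree. \emph{Discrete Math.} 308 (2008).

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an. On a problem of K. Zarankiewicz. \emph{Colloq. Math.} 3 (1954).

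\bibitem{LY} C.-H. Liu and Y. Yoo. Tight minimum degree conditions for apex-outerplanar minors and subdivisions in graphs and digraphs. arXiv:2403.11470.

\bibitem{NPS} S. Norin, L. Postle and Z.-X. Song. Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor. \emph{Adv. Math.} 422 (2023). arXiv:1910.09378.

\bibitem{NT} S. Norin and J. Turcotte. Limits of degeneracy for colouring graphs with forbidden minors. arXiv:2304.13715.

\bibitem{OAI} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, github.com/openai/math, 2026.

\bibitem{RW} B. Reed and D. R. Wood. Forcing a sparse minor. \emph{Combin. Probab. Comput.} 25 (2016).

\bibitem{RST} N. Robertson, P. Seymour and R. Thomas. Hadwiger's conjecture for $K_6$-free graphs. \emph{Combinatorica} 13 (1993).

\bibitem{SS} N. Sauer and J. Spencer. Edge disjoint placement of graphs. \emph{J. Combin. Theory Ser. B} 25 (1978).

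\bibitem{Sey} P. Seymour. Open problem posed at a workshop of the Banff International Research Station, 2017.

\end{thebibliography}

\end{document}
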